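\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qv}{\mathbb{Q}(v)}
\newcommand{\B}{\mathbf{B}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Ud}{\dot{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[Kostant's theorem for quantum monoids and symmetric spaces]{Kostant's theorem for quantum reductive monoids and quantum symmetric spaces}
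\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kostant, the polynomials on a reductive Lie algebra form a free module over the invariant ones. We determine the structure of the quantized coordinate ring of a normal reductive monoid as a module over its invariants, for every commutative ground ring and every $q$, and obtain a necessary and sufficient condition for freeness. The same theorem holds for quantum symmetric spaces, where it gives a quantum analogue of the Kostant--Rallis theorem.
\end{abstract}

\maketitle

\section{Introduction}

Kostant \cite{K} proved that the polynomial functions on a complex reductive Lie algebra form a free module over the invariant polynomials. Kostant and Rallis \cite{KR} extended this to symmetric pairs, and Richardson \cite{R1,R2} gave global versions for groups and symmetric spaces. For quantum matrices the corresponding statement is the main theorem of Aizenbud and Yacobi \cite{AY}: if $q\in\mathbb{C}^\times$ is $1$ or is not a root of unity, then $\OO(M_q(n))$ is free over the invariants of the adjoint coaction of $\OO(GL_q(n))$.

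In this paper we remove the restrictions on $q$, on the ground ring and on the type, and we decide exactly when freeness holds. Let $k$ be a nonzero commutative ring and $q\in k^\times$. A saturated monoid $\Lambda$ of dominant weights defines a subbialgebra $\A(\Lambda)$ of the quantized coordinate ring of a reductive group. Quantum matrices arise in this way, as do the quantizations of all reductive groups and all normal reductive monoids. We show that the algebra of invariants $\I(\Lambda)$ is isomorphic to the monoid algebra $k[\Lambda]$, and that the module $\A(\Lambda)$ is a direct sum of explicit monomial ideals. It follows that \emph{$\A(\Lambda)$ is free over $\I(\Lambda)$ if and only if $\Lambda$ is generated by its Weyl group invariant elements together with weights of pairwise disjoint supports.} In particular the answer depends on neither $k$ nor $q$.

We prove the same theorem for quantum symmetric spaces, with the bi-invariant functions as the invariants. Thus, when $G$ has simply connected derived group, $\OO_q(K\backslash G)$ is free over $\OO_q(K\backslash G/K)$ for all $k$ and $q$.

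The proof in \cite{AY} simplifies the defining relations of $\OO(M_q(n))$ by a sequence of filtrations. We use no presentation. Instead we take leading terms of functions on the big cell. Each invariant in a suitable basis has a character of the torus as its leading term, and the canonical basis describes all the leading terms that occur. Only units are inverted along the way, so the argument works over any ring.

The theorem carries over to reflection equation algebras. Over a field we also compute all modules of covariants, and we find the exact range of the equivariant decomposition $\A\cong\HH\otimes\I$ of \cite{AY}. Unlike freeness, it fails at every root of unity, except for $q=\pm1$ in characteristic zero.

Several quantum versions of Kostant's theorem are known. For generic $q$, Joseph and Letzter \cite{JL} treated the locally finite part of $U_q(\mathfrak g)$, and Baumann \cite{B} treated $\OO_q(G)$ for simple simply connected $G$. The idea of passing to the Peter--Weyl filtration and using crystal data to locate generators comes from these papers. Domokos and Lenagan \cite{DL} found the invariants of quantum matrices when $q$ is not a root of unity. The closest later work is that of Donkin \cite{Do2}, who proved analogues of the theorems of Kostant and Richardson for the Dipper--Donkin quantum general linear group over any field and for any $q$. So the case of $GL_n$ over a field should be regarded as known; Donkin also notes that many of his arguments apply to other semisimple types. Integral forms of reflection equation algebras and their invariants are studied in \cite{LTV}.

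For quantum symmetric spaces, the bi-invariants at generic $q$ were described by Letzter \cite{Le}. The integral forms and their bases are due to Bao and Song \cite{BS}, and roots of unity are studied in \cite{SZ}. The isomorphism $\I(\Lambda)\cong k[\Lambda]$ is modelled on Lorenz's description of multiplicative invariants \cite{Lo}, and disjointness of supports appears in the classical theory of excellent spherical spaces \cite{Av}. To our knowledge the module decomposition and the freeness criterion are new, and freeness for general quantum symmetric spaces is new even for generic $q$.

\section{Preliminaries}

Throughout, $k$ is a nonzero commutative ring and $q\in k^\times$. We regard $k$ as an algebra over $\Z=\mathbb{Z}[v,v^{-1}]$ by $v\mapsto q$.

\subsection{Monoids of weights}
Fix a root datum of finite type, with weight lattice $X$, simple roots $\alpha_i$ $(i\in I)$, root lattice $Q$, Weyl group $W$, dominant weights $X^+$ and dominance order $\le$. Write $\lambda(i)=\langle\alpha_i^\vee,\lambda\rangle$. The \textbf{support} of $\lambda$ is $\{i:\lambda(i)\neq0\}$. We assume that the derived group is simply connected, that is, there are $\omega_i\in X$ with $\omega_i(j)=\delta_{ij}$. Other groups are recovered in Corollary \ref{examples}(2).

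For a submonoid $\Lambda\subset X^+$ and $\nn=(n_i)\in\N^I$ put
\[
\Lambda_\nn=\{\lambda\in\Lambda:\lambda(i)\ge n_i\text{ for all }i\}.
\]
The monomials $t^\lambda$, $\lambda\in\Lambda_\nn$, span an ideal $k[\Lambda_\nn]$ of $k[\Lambda]$. Let $\mathbf e_i\in\N^I$ be the $i$th unit vector, and let $\Lambda^W$ be the set of elements of $\Lambda$ with empty support.

\begin{definition}
The monoid $\Lambda$ is \textbf{split} if $\Lambda=\Lambda^W\oplus\N\gamma_1\oplus\dots\oplus\N\gamma_s$, where the $\gamma_j$ have nonempty, pairwise disjoint supports.
\end{definition}

For example, $X^+$ is split.

\begin{lemma}\label{monoid}
$ $
\begin{enumerate}
\item If $\Lambda$ is split, every nonempty $\Lambda_\nn$ has the form $\lambda+\Lambda$.
\item If all the ideals $k[\Lambda_{\mathbf e_i}]$ are projective $k[\Lambda]$-modules, then $\Lambda$ is split. If $\Lambda$ is finitely generated, it suffices that they be flat.
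\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the conditions for $\lambda_0+\sum m_j\gamma_j$ to lie in a nonempty $\Lambda_\nn$ amount to a lower bound on each $m_j$ separately.

For (2), pass to a residue field of $k$. Then $k[\Lambda]$ is a domain. It is noetherian if $\Lambda$ is finitely generated, and then flat ideals are projective. So if $\mathfrak p=k[\Lambda_{\mathbf e_i}]$ is nonzero, it is invertible. Its inverse lies in $k[X]$ and is spanned by monomials. Since $1\in\mathfrak p\mathfrak p^{-1}$, there is $\gamma^i\in\Lambda_{\mathbf e_i}$ with $t^{-\gamma^i}\in\mathfrak p^{-1}$. Thus $\Lambda_{\mathbf e_i}=\gamma^i+\Lambda$.

Suppose $\gamma^i(j)>0$, and write $\gamma^i=\gamma^j+\mu$ with $\mu\in\Lambda$. If $\mu(i)>0$, then $\mu\in\gamma^i+\Lambda$, so $\mu(j)\ge\gamma^j(j)+\mu(j)$, which is absurd. Hence $\gamma^j(i)>0$, so $\gamma^j\in\gamma^i+\Lambda$, and $\gamma^i,\gamma^j$ have the same support. Therefore any two of the supports are equal or disjoint. Choose one $\gamma^i$ for each support. By induction on $\sum_i\lambda(i)$, these and $\Lambda^W$ generate $\Lambda$, and the sum is clearly direct.
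\end{proof}

\subsection{Quantum groups}
We follow \cite{L}. Let $U$ be the quantized enveloping algebra over $\Qv$, with generators $E_i,F_i,K_y$. We write $v_i=v^{d_i}$, with $\min d_i=1$, and $K_i=K_{d_i\alpha_i^\vee}$. The coproduct is
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
Let $S$ be the antipode, and fix $g=K_y$ with $S^2(u)=gug^{-1}$. Let $\Ud$ be the $\Z$-form of the modified algebra, with idempotents $1_\mu$ $(\mu\in X)$. For $\zeta\subset X$ we write $1_\zeta$ for the operator $\sum_{\mu\in\zeta}1_\mu$.

Let $V(\lambda)$ be the simple module with highest weight vector $\eta_\lambda$, and put $V_\Z(\lambda)=\Ud\eta_\lambda$. The anti-involution $\varrho$ given by $E_i\mapsto v_iK_iF_i$, $F_i\mapsto v_iK_i^{-1}E_i$, $K_y\mapsto K_y$ commutes with $\Delta$, acts on $\Ud$ and fixes each $1_\mu$. Every $V(\lambda)$ has a nondegenerate symmetric form for which $\varrho(u)$ is adjoint to $u$ \cite[19.1]{L}.

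Let $\B$ be the canonical basis of $U^-_\Z$. For $b\in\B$ define $r(b),l(b)\in\N^I$ by
\[
r_i(b)=\max\{n:b\in U^-F_i^n\},\qquad l_i(b)=\max\{n:b\in F_i^nU^-\}.
\]
We have $1,F_i\in\B$, with $r(1)=0$ and $r(F_i)=\mathbf e_i$.

\begin{theorem}[{\cite[Theorem 7]{Ka}, \cite[14.3.2, 14.4.11]{L}}]\label{canonical}
$ $
\begin{enumerate}
\item The $b$ with $r_i(b)\ge n$ form a basis of $\sum_{m\ge n}U_\Z^-F_i^{(m)}$, and those with $l_i(b)\ge n$ form a basis of $\sum_{m\ge n}F_i^{(m)}U_\Z^-$.
\item The vectors $b\eta_\lambda$ with $\lambda\in X^+_{r(b)}$ form a basis of $V_\Z(\lambda)$, and $b\eta_\lambda=0$ for all other $b$.
\end{enumerate}
\end{theorem}

For $\bb=(b,b')\in\B\times\B$, let $r(\bb)$ be the componentwise maximum of $r(b)$ and $r(b')$. Let $|\bb|$ be the sum of the degrees of $b$ and $b'$ in the $F_i$, and put $\oo=(1,1)$. By the triangular decomposition, $\Ud$ is spanned by the elements
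\[
u_{\mu,\bb}=b\,1_\mu\,\varrho(b')\qquad(\mu\in X).
\]
We call $(\lambda,\bb)$ \textbf{admissible} if $\lambda\in X^+_{r(\bb)}$.

In what follows $\pi$ denotes a finite subset of $X^+$ which is closed downwards under $\le$. Let $\Ud_\pi$ be the image of $\Ud$ in $\prod_{\lambda\in\pi}\End V(\lambda)$. Let $J_\lambda\subset\Ud_\pi$ be the ideal generated by the $1_\mu$ with $\mu\in X^+$ and $\mu>\lambda$. The next lemma is known (see \cite[Chapter 29]{L} and \cite{DG}). We include its short proof.

\begin{lemma}\label{cell}
For $\lambda\in\pi$, the rule $x\eta_\lambda\mapsto x1_\lambda$ defines a homomorphism $V_\Z(\lambda)\to\Ud_\pi/J_\lambda$. The $u_{\lambda,\bb}$ with $(\lambda,\bb)$ admissible and $\lambda\in\pi$ form a $\Z$-basis of $\Ud_\pi$, and $J_\mu$ is spanned by those with $\lambda>\mu$.
\end{lemma}

\begin{proof}
Lusztig's symmetries \cite[5.2]{L} are units of $\Ud_\pi$ which conjugate $1_\mu$ to $1_{s_i\mu}$. So $1_\mu\in J_\lambda$ whenever some $W$-conjugate of $\mu$ is $>\lambda$. Hence $J_\lambda$ contains $E_i^{(n)}1_\lambda$ for $n>0$ and $F_i^{(n)}1_\lambda$ for $n>\lambda(i)$. Theorem \ref{canonical} now gives the first claim.

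Applying $\varrho$, which acts on $\Ud_\pi$, we see that $\Ud_\pi1_\lambda\Ud_\pi$ is spanned modulo $J_\lambda$ by the admissible $u_{\lambda,\bb}$. The $1_\lambda$ with $\lambda\in\pi$ generate the unit ideal, so descending induction gives the spanning statements. There are $\sum_{\lambda\in\pi}(\dim V(\lambda))^2$ elements in the spanning set. This is the rank of $\Ud_\pi$, so they form a basis.
\end{proof}

The quantized coordinate ring is
\[
\OO=\bigcup_\pi\OO_\pi,\qquad \OO_\pi=\Hom_\Z(\Ud_\pi,k).
\]
It is the Hopf algebra obtained by base change from Lusztig's $\Z$-form \cite[29.5]{L}. We write $\OO_{\le\lambda}$ and $\OO_{<\lambda}$ for the obvious choices of $\pi$. If $f\in\OO_{\le\lambda}$ and $\mu\in X$, then $f(u_{\mu,\bb})=0$ unless $\mu\le\lambda$. Conversely, by Lemma \ref{cell}, this property characterizes $\OO_{\le\lambda}$.

By \cite[3.1.5, 23.1.5]{L} the product has the form
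\begin{equation}\label{product}
(fh)(u_{\mu,\bb})=\sum_{\mu'+\mu''=\mu}\ \sum_{|\bb'|+|\bb''|=|\bb|}a^{\mu',\mu''}_{\bb',\bb''}\,f(u_{\mu',\bb'})\,h(u_{\mu'',\bb''}),
\end{equation}
with coefficients in $\Z$ that depend also on $\bb$. If one of $\bb',\bb''$ is $\oo$, the coefficient is a power of $v$ when the other is $\bb$, and is zero otherwise. For $\bb=\oo$ it is $1$. In particular $\OO_{\le\lambda}\OO_{\le\mu}\subset\OO_{\le\lambda+\mu}$.

\subsection{Invariants of the adjoint coaction}
As in \cite{DL}, there are two adjoint coactions of $\OO$ on itself:
\[
\alpha_q(f)=\sum f_{(2)}\otimes f_{(3)}S(f_{(1)}),\qquad
\beta_q(f)=\sum f_{(2)}\otimes S(f_{(1)})f_{(3)}.
\]
The antipode identities give the following standard facts. An element $f$ is $\alpha_q$-invariant if and only if $f(xy)=f(yx)$ for all $x,y\in\Ud$. It is $\beta_q$-invariant if and only if $f(xy)=f(S^2(y)x)$ for all $x,y$. Right multiplication by an $\alpha_q$-invariant commutes with $\alpha_q$.

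\subsection{Quantum symmetric pairs}
Let $(I=I_\circ\sqcup I_\bullet,\tau)$ be a Satake diagram, with $\tau$ extended to an involution of the root datum. Let $w_\bullet$ be the longest element of the Weyl group of $I_\bullet$, and put $\theta=-w_\bullet\tau$ and $\breve X=(1-\theta)X$. The coideal subalgebra $U^\imath\subset U$ is generated by
\[
F_i+\varsigma_iT_{w_\bullet}(E_{\tau i})K_i^{-1}\ \ (i\in I_\circ),\qquad E_j,F_j\ \ (j\in I_\bullet),\qquad K_y\ \ (\theta y=y).
\]
We take the parameters $\varsigma_i\in\pm v^{\mathbb Z}$ of \cite[Lemma 4.2.1]{Wa}, as in \cite{BS,SZ}. The integral modified form $\Ud^\imath$ consists of the finite sums $a=\sum_{\zeta\in X/\breve X}a_\zeta1_\zeta$, with $a_\zeta\in U^\imath$, such that $a\Ud\subset\Ud$ \cite[Definition 3.19]{BW}. It contains each $1_\zeta$. Let $\epsilon(a)\in\Z$ be the scalar by which $a$ acts on $V(0)$.

\begin{theorem}\label{qsp}
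$ $
\begin{enumerate}
\item $V_\Z(\lambda)=\Ud^\imath\eta_\lambda$ for all $\lambda\in X^+$.
\item If $\lambda\in\breve X\cap X^+$, there is a nonzero functional $\xi_\lambda$ on $V(\lambda)$ with $\xi_\lambda(am)=\epsilon(a)\xi_\lambda(m)$ for all $a\in\Ud^\imath$.
\item The monoid $\breve X\cap X^+$ is split.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Lemma 6.2]{BW} and part (2) is contained in \cite[Theorem 4.3.1]{Wa}; see also \cite[\S\S2.2, 3.1]{BS}. Part (3) is classical. If $X$ is the weight lattice $P$ of the root system, the Cartan--Helgason theorem \cite[Chapter V, \S4]{H} shows that the monoid is free, with one generator for each $\tau$-orbit in $I_\circ$. That generator is $\omega_i+\omega_{\tau i}$ if $\tau i\ne i$, and is $\omega_i$ or $2\omega_i$ otherwise. In general $X\to P$ is onto, hence so is $(1-\theta)X\to(1-\theta)P$, and we lift these generators.

\section{Main results}

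\subsection{Main Theorem}
We treat two cases at once. Each consists of algebras $\I\subset\A\subset\OO$, a split monoid $\Gamma$, a subgroup $R\subset Q$ and a set $\BB\subset\B\times\B$.

\smallskip
\noindent\textbf{Case (G).} Here $\A=\OO$, and $\I$ is the algebra of $\alpha_q$-invariants. We put $\Gamma=X^+$, $R=Q$ and $\BB=\B\times\B$.

\smallskip
\noindent\textbf{Case (K).} Here
\begin{align*}
\A&=\{f\in\OO: f(au)=\epsilon(a)f(u)\text{ for }a\in\Ud^\imath,\ u\in\Ud\},\\
\I&=\{f\in\A: f(u\varrho(a))=\epsilon(a)f(u)\text{ for }a\in\Ud^\imath,\ u\in\Ud\}.
\end{align*}
We put $\Gamma=\breve X\cap X^+$, $R=(1-\theta)Q$ and $\BB=\{1\}\times\B$. Since $\varrho$ preserves $U^\imath$ \cite[Proposition 4.6]{BW}, these are the algebras $\OO_q(K\backslash G)$ and $\OO_q(K\backslash G/K)$.

\smallskip
The algebra $\OO$ is graded by $X/R$, where $f$ has degree $\zeta$ if $f(1_\zeta u)=f(u)$ for all $u$. For $\lambda\in\Gamma$ let $\A_{\le\lambda}$ be the set of elements of $\A\cap\OO_{\le\lambda}$ of degree $\lambda+R$. In case (G) this is just $\OO_{\le\lambda}$. A submonoid $\Lambda\subset\Gamma$ is \textbf{saturated} if it contains every $\mu\in\Gamma$ for which there is $\lambda\in\Lambda$ with $\mu\le\lambda$ and $\lambda-\mu\in R$. For such $\Lambda$ we define the algebras
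\[
\A(\Lambda)=\sum_{\lambda\in\Lambda}\A_{\le\lambda},\qquad \I(\Lambda)=\I\cap\A(\Lambda).
\]
In case (G), with $k=\mathbb C$ and $q=1$, these include the coordinate rings of all normal reductive monoids and their conjugation invariants \cite{V}.

\begin{theorem}\label{main}
Let $k$ be a nonzero commutative ring and $q\in k^\times$. In either case, let $\Lambda\subset\Gamma$ be a saturated submonoid.
\begin{enumerate}
\item There is an algebra isomorphism $\I(\Lambda)\cong k[\Lambda]$ under which
\[
\A(\Lambda)\cong\bigoplus_{\bb\in\BB}k[\Lambda_{r(\bb)}]
\]
as left modules. The same holds for right modules.
\item The left (or right) $\I(\Lambda)$-module $\A(\Lambda)$ is free if and only if it is projective, and if and only if $\Lambda$ is split. For finitely generated $\Lambda$ these conditions are also equivalent to flatness.
\end{enumerate}
\end{theorem}

\begin{remark}\label{extra}
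The proof gives more. In case (G) we can arrange that $t^{\omega_i}$ corresponds to the character of $V_\Z(\omega_i)$, and $t^\lambda$ to that of $V_\Z(\lambda)$ for $\lambda\in X^W$. When $\Lambda$ is split, we obtain a basis whose elements lie in the spaces $\A_{\le\lambda}$.
\end{remark}

\begin{remark}
In case (K) we consider only the parameters for which the integral forms of \cite{BS} are defined. We make no claim about the other members of Letzter's families of coideal subalgebras.
\end{remark}

Here are the main special cases.

\begin{corollary}\label{examples}
For all $k$ and $q$ the following hold.
\begin{enumerate}
\item The invariants of $\OO(M_q(n))$ form a polynomial algebra on the sums $\Delta_1,\dots,\Delta_n$ of principal quantum minors, and $\OO(M_q(n))$ is a free graded module over it.
\item For a connected reductive group $G'$, the algebra $\OO_q(G')$ is free over its invariants if and only if the derived group of $G'$ is a direct product of simply connected groups and groups $SO_{2m+1}$. Otherwise it is not even flat.
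\item The quantized coordinate ring of Vinberg's enveloping monoid of a simply connected semisimple group is free over its invariants.
\item If $G$ has simply connected derived group, then $\OO_q(K\backslash G)$ is free over $\OO_q(K\backslash G/K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $X=\mathbb Z^n$ and let $\Lambda=\bigoplus_{d=1}^n\N(1^d,0^{n-d})$ be the split monoid of partitions. If $\pi$ consists of the partitions of $d$, then $\Ud_\pi$ is the $v$-Schur algebra \cite{BLM,Du}. Its dual is the degree $d$ part of the quantum matrix algebra \cite{PW}. So $\A(\Lambda)=\OO(M_q(n))$. The element $\Delta_d$ is the character of the $d$th exterior power, and Remark \ref{extra} applies.

For (2), let $X'$ be the weight lattice of $G'$. Adjoin to it the fundamental weights in $Q\otimes\mathbb Q$ to obtain $X$. For $\pi\subset X'$ this does not change $\Ud_\pi$, so $\OO_q(G')=\A(X'\cap X^+)$. This monoid is finitely generated. It is split exactly when the image of $X'$ under $\lambda\mapsto(\lambda(i))_i$ has the form $\bigoplus_im_i\mathbb Z$. In that case $m_i$ divides every $\alpha_j(i)$. So either $m_i=1$, or $m_i=2$ and $\alpha_i$ is the short simple root of a component of type $B_m$, $m\ge1$. This gives the stated list, which is also the one in Steinberg's theorem on representation rings \cite{St}.

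For (3), take $X=P\oplus P$ with simple roots $(\alpha_i,0)$. The monoid $\Lambda=\{(\lambda,\mu):\lambda\in P^+,\ \lambda\le\mu\}$ is freely generated by the $(\omega_i,\omega_i)$ and the $(0,\alpha_i)$, so it is split. Part (4) is the case $\Lambda=\Gamma$.
\end{proof}

Case (K) also contains quantum symmetric and skew-symmetric matrices. For $GL_n/O_n$ and $GL_{2n}/Sp_{2n}$, the partitions lying in $\breve X$ form a saturated split monoid. At $q=1$, $k=\mathbb C$ one recovers the Kostant--Rallis freeness theorem for these pairs.

\subsection{Equivariant decompositions}
In this subsection $k$ is a field, we are in case (G), and $\A(\Lambda)$ is a comodule under $\alpha_q$. Let $V_k(\mu)=k\otimes V_\Z(\mu)$ be the Weyl module and $\nabla(\mu)$ its dual with respect to $\varrho$. The space of covariants
\[
C_\mu=\Hom(V_k(\mu),\A(\Lambda))
\]
is a right $\I(\Lambda)$-module. Let $\B_0(\mu)$ be the set of $b\in\B$ for which $b\eta_\mu$ is nonzero and has weight zero.

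\begin{theorem}\label{cov}
For every saturated $\Lambda$ and every $\mu\in X^+$,
\[
C_\mu\cong\bigoplus_{b\in\B_0(\mu)}k[\Lambda_{l(b)}].
\]
Moreover $\A(\Lambda)$ has an exhaustive ascending filtration by subcomodules which are right $\I(\Lambda)$-submodules, with quotients $\nabla(\mu)\otimes C_\mu$, one for each $\mu\in X^+$.
\end{theorem}

If $\Lambda$ is split and contains a weight with support $I$, then $C_\mu$ is therefore free of rank $\dim V(\mu)_0$, as in Kostant's theorem. Filtrations of this kind were found by Donkin for algebraic groups \cite{Do1} and for quantum $GL_n$ \cite{Do2}. In general they do not split.

\begin{corollary}\label{equiv}
Let $I\neq\emptyset$, and let $\Lambda$ be saturated, split, and contain a weight with support $I$. The following are equivalent.
\begin{enumerate}
\item There is a subcomodule $\HH\subset\A(\Lambda)$ for which multiplication $\HH\otimes\I(\Lambda)\to\A(\Lambda)$ is bijective.
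\item Either $q$ is not a root of unity, or $q=\pm1$ and $k$ has characteristic zero.
\end{enumerate}
\end{corollary}

This applies to $\OO(M_q(n))$ for every $n\ge2$. Both statements are proved in Section \ref{covproof}.

\subsection{Reflection Equation Algebras}
We stay in case (G), with $k$ again arbitrary. Suppose that the universal $r$-form $\mathbf r$ of $\OO$ is defined over $k$. This is always so for $GL_n$, and in general it requires a suitable root of $q$. The reflection equation algebra $\mathcal S(\Lambda)$ is the comodule $(\A(\Lambda),\beta_q)$ with Majid's product \cite[\S7.4]{M}
\[
f\bullet h=\sum f_{(2)}h_{(2)}\,\mathbf r\bigl(S(f_{(1)})f_{(3)}\otimes S(h_{(1)})\bigr).
\]
Let $\mathcal J(\Lambda)$ be its algebra of invariants. The following deduction is the one used in \cite{AY}, where it rests on \cite{D}.

\begin{theorem}
Theorem \ref{main} holds for $\mathcal S(\Lambda)$ as a left $\mathcal J(\Lambda)$-module. In particular this module is free if and only if $\Lambda$ is split.
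\end{theorem}

\begin{proof}
If $f$ is $\beta_q$-invariant, the formula gives $f\bullet h=fh$. So we may use the original product. Since $g$ is grouplike, $f\mapsto f(g\,\cdot)$ is an algebra automorphism of $\A(\Lambda)$. By the descriptions of the invariants in Section 2.3, it maps $\mathcal J(\Lambda)$ onto $\I(\Lambda)$.
\end{proof}

\section{The proof}

\subsection{Sketch of proof}
The scalars $f(u_{\mu,\bb})$ are the coefficients of $f$ on the quantum big cell. We take leading terms by first making $\mu$ as large as possible and then making $|\bb|$ as small as possible. The leading terms of $\A$ are indexed by the admissible pairs $(\lambda,\bb)\in\Gamma\times\BB$, and those of $\I$ by the pairs $(\nu,\oo)$. Multiplication by an invariant changes $(\lambda,\bb)$ to $(\lambda+\nu,\bb)$. So each $\bb$ should contribute a copy of $k[\Gamma_{r(\bb)}]$, and this module has one generator because $\Gamma$ is split.

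For quantum $SL_2$, for instance, $\bb=(F^{(a)},F^{(a')})$ contributes a generator of highest weight $\max(a,a')\omega$. There are $2m+1$ generators of highest weight $m\omega$, as for spherical harmonics.

We lift the generators from leading terms for the monoid $\Gamma$, where there are no relations to check. Only then do we restrict to $\Lambda$. This is why we obtain the module itself, and not just an associated graded module, even when $\Lambda$ is not split.

\subsection{Monic elements}

\begin{definition}
An element $f\in\OO_{\le\lambda}$ is \textbf{monic of type} $(\lambda,\bb)$ if $f(u_{\lambda,\bb})\in k^\times$, and $f(u_{\lambda,\bb'})=0$ for all $\bb'\ne\bb$ with $|\bb'|\le|\bb|$.
\end{definition}

For $\bb=\oo$ this says only that $f\in\OO_{\le\lambda}$ and that $f(1_\lambda)$ is a unit.

\begin{lemma}\label{mult}
If $z$ is monic of type $(\nu,\oo)$ and $f$ is monic of type $(\lambda,\bb)$, then $zf$ and $fz$ are monic of type $(\lambda+\nu,\bb)$.
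\end{lemma}

\begin{proof}
We have $zf\in\OO_{\le\lambda+\nu}$. Evaluate $zf$ at $u_{\lambda+\nu,\bb_1}$, where $|\bb_1|\le|\bb|$, using \eqref{product}. A nonzero term has $\mu'\le\nu$ and $\mu''\le\lambda$, so $\mu'=\nu$ and $\mu''=\lambda$. It also has $|\bb''|\le|\bb|$, so $\bb''=\bb$. Then $\bb'=\oo$ and $\bb_1=\bb$, and the term is a power of $q$ times $z(1_\nu)f(u_{\lambda,\bb})$. The argument for $fz$ is the same.
\end{proof}

Let $\mathcal P(\A)$ be the set of admissible pairs in $\Gamma\times\BB$, and let $\mathcal P(\I)=\Gamma\times\{\oo\}$. In case (K), bases indexed in this way are constructed in \cite{BS} by means of $\imath$canonical bases. The following direct argument gives the form we need.

\begin{proposition}\label{dual}
Let $\E$ be $\A$ or $\I$, in either case. Then $\E$ has a $k$-basis $\{c_p:p\in\mathcal P(\E)\}$ with $c_p(u_{p'})=\delta_{pp'}$ for $p'\in\mathcal P(\E)$. This basis is obtained by base change from $k=\Z$. The element $c_{\lambda,\bb}$ lies in $\A_{\le\lambda}$ and is monic of type $(\lambda,\bb)$.
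\end{proposition}

\begin{proof}
Let $\mathfrak n\subset\Ud_\pi$ be the span of the operators $a-\epsilon(a)$ with $a\in\Ud^\imath$. Then $\E\cap\OO_\pi=\Hom_\Z(\Ud_\pi/N,k)$, where $N$ is given by
\[
\begin{array}{c|cc}
 &\E=\A&\E=\I\\ \hline
\text{(G)}&0&[\Ud_\pi,\Ud_\pi]\\
\text{(K)}&\mathfrak n\Ud_\pi&\mathfrak n\Ud_\pi+\Ud_\pi\varrho(\mathfrak n).
\end{array}
\]
Let $\mathcal P_\pi$ be the set of $(\lambda,\bb)\in\mathcal P(\E)$ with $\lambda\in\pi$. We claim that the $u_p$, $p\in\mathcal P_\pi$, form a $\Z$-basis of $\Ud_\pi/N$. For $N=0$ this is Lemma \ref{cell}, so consider the other three entries.

To prove that they span, use descending induction on $\lambda$ and work modulo $N+J_\lambda$. In case (G),
\[
b1_\lambda\varrho(b')\equiv1_\lambda\varrho(b')b1_\lambda\in\Z1_\lambda+J_\lambda,
\]
by Lemma \ref{cell} and because the $\lambda$-weight space of $V_\Z(\lambda)$ is $\Z\eta_\lambda$. In case (K), Theorem \ref{qsp}(1) gives $a\in\Ud^\imath$ with $b\eta_\lambda=a\eta_\lambda$. By Lemma \ref{cell},
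\begin{equation}\label{reduce}
b1_\lambda\varrho(b')\equiv a1_\lambda\varrho(b')\equiv\epsilon(a)\,1_\lambda\varrho(b').
\end{equation}
If $\lambda\notin\breve X$, then $\epsilon(1_{\lambda+\breve X})=0$, so $1_\lambda\Ud_\pi\subset N$. This proves spanning for $\A$. For $\I$, the same step on the right shows that $1_\lambda\varrho(b')$ is congruent to a multiple of $1_\lambda$.

For independence it suffices to exhibit $|\mathcal P_\pi|$ linearly independent functionals on $\Ud_\pi/N$ with values in $\Qv$. In case (G), take the characters of the $V(\lambda)$, $\lambda\in\pi$. In case (K), for each $\lambda\in\pi\cap\Gamma$ take the functionals $u\mapsto\xi_\lambda(um)$, with $\xi_\lambda$ as in Theorem \ref{qsp}(2). For $\A$, let $m$ run over a basis of $V(\lambda)$. For $\I$, let $m$ be the vector representing $\xi_\lambda$ under the contravariant form; it satisfies $\varrho(a)m=\epsilon(a)m$. The claim follows.

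Let the $c_p$ be the dual basis. It does not change when $\pi$ is enlarged, because $1_\mu=0$ in $\Ud_\pi$ for dominant $\mu\notin\pi$. In particular $c_{\lambda,\bb}\in\OO_{\le\lambda}$.

Next, $N$ is homogeneous for the decomposition $\Ud_\pi=\bigoplus_{\zeta\in X/R}1_\zeta\Ud_\pi$. In case (G) this is clear, since the $1_\zeta$ are central. In case (K), the two terms of the generator of $U^\imath$ indexed by $i\in I_\circ$ have weights $-\alpha_i$ and $-\theta\alpha_i$. So $U^\imath$ is graded by $Q/R$. Taking homogeneous components preserves $\Ud^\imath$, and $\epsilon$ vanishes in nonzero degree. This proves that $N$ is homogeneous. For $(\lambda,\bb)\in\mathcal P(\E)$ the element $u_{\lambda,\bb}$ has degree $\lambda+R$, and hence $c_{\lambda,\bb}\in\A_{\le\lambda}$.

It remains to check monicity, which is automatic for $\I$. Take $\pi=\{\mu\in X^+:\mu\le\lambda\}$. Then $J_\lambda=0$, and $u_{\lambda,\bb'}=0$ in $\Ud_\pi$ unless $(\lambda,\bb')$ is admissible. This settles case (G). In case (K) let $\bb=(1,b_0)$. By \eqref{reduce}, $c_{\lambda,\bb}(b1_\lambda\varrho(b'))$ vanishes unless $b'=b_0$, and $|(b,b_0)|\le|\bb|$ forces $b=1$.
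\end{proof}

The proposition also justifies calling $\A$ and $\I$ algebras in case (K). Over $\Qv$ this follows from the coideal property of $U^\imath$ and $\varrho(U^\imath)$. Over $\Z$ it follows by intersection, and over $k$ by base change.

\begin{lemma}\label{basis}
Let $\E$ be $\A$ or $\I$, and let $\Lambda$ be saturated. For each $p=(\lambda,\bb)\in\mathcal P(\E)$ with $\lambda\in\Lambda$, let $f_p\in\E\cap\A_{\le\lambda}$ be monic of type $p$. Then the $f_p$ form a $k$-basis of $\E\cap\A(\Lambda)$.
\end{lemma}

\begin{proof}
Every $f\in\E$ equals $\sum_pf(u_p)c_p$. If $f\in\A_{\le\lambda}$ and $p=(\mu,\bb')\in\mathcal P(\E)$, then $f(u_p)=0$ unless $\mu\le\lambda$ and $\lambda-\mu\in R$. So the $c_{\lambda,\bb}$ with $\lambda\in\Lambda$ form a basis of $\E\cap\A(\Lambda)$. Now $f_{\lambda,\bb}$ is a unit multiple of $c_{\lambda,\bb}$ plus a combination of elements $c_{\mu,\bb'}$ with either $\mu<\lambda$, or $\mu=\lambda$ and $|\bb'|>|\bb|$. Each index has only finitely many predecessors in this order, so the transition matrix is invertible.
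\end{proof}

\subsection{Proof of main theorem}
By \eqref{product}, the map $f\mapsto\sum_\mu f(1_\mu)t^\mu$ is an algebra homomorphism $\OO\to k[X]$. By Proposition \ref{dual} it is injective on $\I$. So $\I$ is commutative.

Write $\Gamma=\Gamma^W\oplus\bigoplus_j\N\gamma_j$. For $\lambda\in\Gamma^W$, let $z_\lambda$ be the unique element of $\OO_{\le\lambda}$ with $z_\lambda(1_\lambda)=1$. It is unique because $\OO_{\le\lambda}$ has rank one, and it lies in $\I\cap\A_{\le\lambda}$ by Proposition \ref{dual}. For each $j$ choose $z_{\gamma_j}\in\I\cap\A_{\le\gamma_j}$ with $z_{\gamma_j}(1_{\gamma_j})=1$. In case (G) we take $\gamma_j=\omega_j$ and use the character of $V_\Z(\omega_j)$. Put
\[
z_{\lambda_0+\sum m_j\gamma_j}=z_{\lambda_0}\prod_jz_{\gamma_j}^{m_j}\qquad(\lambda_0\in\Gamma^W).
\]
Then $z_\lambda z_\mu=z_{\lambda+\mu}$ for all $\lambda,\mu\in\Gamma$. Also $z_\lambda\in\I\cap\A_{\le\lambda}$ and $z_\lambda(1_\lambda)=1$. By Lemma \ref{basis}, $t^\lambda\mapsto z_\lambda$ is an algebra isomorphism $k[\Lambda]\to\I(\Lambda)$.

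Let $\bb\in\BB$ be such that $\Gamma_{r(\bb)}\ne\emptyset$. By Lemma \ref{monoid}(1), $\Gamma_{r(\bb)}=\lambda_\bb+\Gamma$ for some $\lambda_\bb$. Let $h_\bb\in\A$ be the element $c_{\lambda_\bb,\bb}$ of Proposition \ref{dual}, and define
\[
f_{\lambda,\bb}=z_{\lambda-\lambda_\bb}\,h_\bb\qquad(\lambda\in\Gamma_{r(\bb)}).
\]
This element lies in $\A_{\le\lambda}$, and by Lemma \ref{mult} it is monic of type $(\lambda,\bb)$. So for $\lambda\in\Lambda$ it lies in $\A(\Lambda)$, although its two factors need not. By Lemma \ref{basis}, the $f_{\lambda,\bb}$ with $\bb\in\BB$ and $\lambda\in\Lambda_{r(\bb)}$ form a $k$-basis of $\A(\Lambda)$. They satisfy
\[
z_\nu f_{\lambda,\bb}=f_{\lambda+\nu,\bb}\qquad(\nu\in\Lambda).
\]
Sending $t^\lambda$ in the summand indexed by $\bb$ to $f_{\lambda,\bb}$ therefore gives the isomorphism in (1). For right modules use $h_\bb z_{\lambda-\lambda_\bb}$ instead.

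If $\Lambda$ is split, Lemma \ref{monoid}(1) shows that each nonzero summand is free of rank one, generated by some $f_{\lambda,\bb}$. Conversely, $(1,F_i)\in\BB$, so each $k[\Lambda_{\mathbf e_i}]$ is a direct summand of $\A(\Lambda)$. If $\A(\Lambda)$ is projective, or if it is flat and $\Lambda$ is finitely generated, then $\Lambda$ is split by Lemma \ref{monoid}(2). This proves Theorem \ref{main} and Remark \ref{extra}. \qed

\subsection{Covariants}\label{covproof}
Now $k$ is a field and we are in case (G). We use the standard properties of Weyl modules. A vector of weight $\lambda$ in a comodule which is killed by all $E_i^{(n)}$, $n>0$, generates a quotient of $V_k(\lambda)$. The space $\Hom(V_k(\mu),\nabla(\nu))$ has dimension $\delta_{\mu\nu}$, and $\Ext^1(V_k(\mu),\nabla(\nu))=0$. We have $V_k(\lambda)^*\cong\nabla(-w_0\lambda)$. Finally, a tensor product of two modules $\nabla(\nu)$ has a good filtration, that is, a filtration whose quotients are again of this form (\cite[Chapter 27]{L}, \cite{P}).

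\begin{proof}[Proof of Theorem \ref{cov}]
Put $M=V_k(\mu)$ and $\mathrm{gr}_\lambda=\OO_{\le\lambda}/\OO_{<\lambda}$. By Lemma \ref{cell}, $\mathrm{gr}_\lambda\cong\nabla(\lambda)\otimes V_k(\lambda)^*$ under $\alpha_q$. Hence every $\OO_\pi$ has a good filtration, and $\Hom(M,-)$ is exact on the filtration of $\A(\Lambda)$ by the $\OO_\pi$.

Let ${}^*M$ be the dual of $M$ formed with $S^{-1}$. Write $\Hom_-$ for maps that preserve weights and commute with all $F_i^{(n)}$, and let $k_\lambda$ be the one-dimensional module of weight $\lambda$. Adjunction and the universal property of $\nabla(\lambda)$ give
\begin{align*}
\Hom(M,\mathrm{gr}_\lambda)&=\Hom(M\otimes V_k(\lambda),\nabla(\lambda))\\
&=\Hom_-(M\otimes V_k(\lambda),k_\lambda)=\Hom_-(V_k(\lambda),{}^*M\otimes k_\lambda).
\end{align*}
By Theorem \ref{canonical}, evaluation at $\eta_\lambda$ identifies the last space with the functionals on $M_0$ that vanish on $F_i^{(n)}M_{n\alpha_i}$ for all $i$ and all $n>\lambda(i)$. The functional corresponding to $\phi\in\Hom(M,\mathrm{gr}_\lambda)$ is
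\[
\mathrm{ev}_\lambda(\phi):m\mapsto\phi(m)(1_\lambda).
\]
Let $\{b^*\}$ be the basis of $M_0^*$ dual to $\{b\eta_\mu:b\in\B_0(\mu)\}$. By Theorem \ref{canonical}(1), the image of $\mathrm{ev}_\lambda$ has as a basis the $b^*$ with $\lambda\in X^+_{l(b)}$.

Put $\lambda_b=\sum_il_i(b)\omega_i$. By exactness there is $\phi_b\in\Hom(M,\OO_{\le\lambda_b})$ with $\mathrm{ev}_{\lambda_b}(\phi_b)=b^*$. For $\lambda\in X^+_{l(b)}$ let $\phi_{\lambda,b}=\phi_b\,z_{\lambda-\lambda_b}$. This is a comodule map $M\to\OO_{\le\lambda}$, and $\mathrm{ev}_\lambda(\phi_{\lambda,b})=b^*$ by \eqref{product}. So the $\phi_{\lambda,b}$ with $\lambda\in\Lambda_{l(b)}$ form a $k$-basis of $C_\mu$. Since $\phi_{\lambda,b}z_\nu=\phi_{\lambda+\nu,b}$, the first assertion follows.

For the second, enumerate $X^+$ as $\mu_1,\mu_2,\dots$ compatibly with $\le$. Let $\A^j$ be the largest subcomodule of $\A(\Lambda)$ whose dominant weights are among $\mu_1,\dots,\mu_j$. The group $\Ext^1(\nabla(\mu),\nabla(\nu))$ vanishes unless $\mu>\nu$, so good filtrations can be reordered. Hence $\A^j/\A^{j-1}$ is a direct sum of copies of $\nabla(\mu_j)$, and its multiplicity space is $C_{\mu_j}$. This construction is functorial in the comodule, so it respects right multiplication by $\I(\Lambda)$.
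\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
If (2) holds, the category of comodules is semisimple (\cite[5.17, 6.26]{J}, \cite[33.2]{L}). Then $\A(\Lambda)=\bigoplus_\mu V_k(\mu)\otimes C_\mu$, and each $C_\mu$ is free by Theorem \ref{cov} and Lemma \ref{monoid}(1). Take for $\HH$ the sum of the images of the elements of a basis of each $C_\mu$.

Suppose that (1) holds. Taking invariants shows that the invariants of $\HH$ are spanned by a single unit $h$ of $\I(\Lambda)$. The functional $f\mapsto f(g)$ is $\alpha_q$-invariant and multiplicative, so it is nonzero on $h$. Thus $kh$ is a direct summand of the comodule $\HH$, and $\I(\Lambda)$ is a direct summand of $\A(\Lambda)$. By Lemma \ref{basis}, the characters $\chi_\nu$ of the $V_k(\nu)$, $\nu\in\Lambda$, form a basis of $\I(\Lambda)$. So for each $\lambda\in\Lambda$ there is an invariant functional $\psi_\lambda$ on $\A(\Lambda)$ with $\psi_\lambda(\chi_\nu)=\delta_{\lambda\nu}$.

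Let $M$ be a finite-dimensional comodule with matrix coefficients in $\A(\Lambda)$. The coefficient map $M\otimes M^*\to\A(\Lambda)$ is equivariant. Pulling back $\psi_\lambda$ gives an invariant functional, which has the form $m\otimes\xi\mapsto\xi(g\,s_Mm)$ for a unique $s_M\in\End M$. The endomorphisms $s_M$ commute with all comodule maps. On $V_k(\nu)$ the endomorphism is a scalar $s_{\lambda\nu}$, and
\[
s_{\lambda\nu}\operatorname{tr}(g\mid V_k(\nu))=\delta_{\lambda\nu}.
\]
So all these traces are nonzero, and $s_{\lambda\nu}\ne0$ exactly when $\nu=\lambda$. It follows that $\Hom(V_k(\nu),V_k(\lambda))=0$ for distinct $\lambda,\nu\in\Lambda$.

If (2) fails, the quantum integer $[m]$ vanishes in $k$ for some $m\ge2$. Choose $i$ with $d_i=1$, and $\lambda\in\Lambda$ such that $\lambda(i)$ is a positive multiple of $m$. Then $\nu=\lambda-\alpha_i$ is dominant, so it lies in $\Lambda$. The vector $F_i\eta_\lambda\in V_k(\lambda)$ is nonzero and is killed by all $E_j^{(n)}$, $n>0$, because $E_iF_i\eta_\lambda=[\lambda(i)]\eta_\lambda=0$. It defines a nonzero map $V_k(\nu)\to V_k(\lambda)$, which is a contradiction.
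\end{proof}

\end{document}
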